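\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[Optimality of the Fej\'er and Suffridge polynomials]{A direct proof that the Fej\'er and Suffridge polynomials give optimal delayed feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dmitrishin, Khamitova, Korenovskyi and Stokolos found the optimal delayed feedback for equilibria and 2-cycles by solving two extremal problems for conjugate trigonometric polynomials. We derive both solutions, with uniqueness of the extremal coefficients, from Fej\'er's inequalities and one partial fraction expansion. No compactness or variational argument is needed.
\end{abstract}
\maketitle

\section{Introduction}

Two inequalities of Fej\'er \cite{F} (see also \cite[Part VI, Problems 50 and 52]{PS}) restrict a non-negative trigonometric polynomial of degree $n$ with constant term $1$. Its coefficient of $\cos t$ is at most $2\cos\frac{\pi}{n+2}$, and its value at $0$ is at most $n+1$. The extremal polynomials are multiples of
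$$
\Phi_n^{(1)}(t)=\left(\frac{\cos\frac{n+2}{2}t}{\cos t-\cos\frac{\pi}{n+2}}\right)^2
$$
and of
\begin{equation}\label{kernel}
\Phi_n^{(2)}(t)=\left(\frac{\sin\frac{n+1}{2}t}{\sin\frac t2}\right)^2=n+1+2\sum_{j=1}^n(n+1-j)\cos jt,
\end{equation}
respectively.

Dmitrishin, Khamitova, Korenovskyi and Stokolos \cite{DKKS} discovered that the same kernels solve two problems of control theory in which the competing polynomials may change sign. The sign changes are the whole difficulty. In \cite{DKKS} an optimal polynomial is first shown to exist, by a covering lemma and semicontinuity. It is then factored, and a perturbation of its zeros, in three cases for each problem, shows that it has no interior sign change. The later account \cite{DHKKS} follows the same plan, and \cite{DSS} adapts it to another normalization.

Here we work with an arbitrary polynomial and leave its zeros in place. We divide it by a sine factor at every second sign change, one at a time. A positive combination of the quotients has constant sign, and Fej\'er's inequality for this combination gives the sharp bound together with the case of equality.

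\section{The stabilization problem and its objective function}

To stabilize a $T$-cycle of a scalar system $x_{k+1}=f(x_k)$, the method of \cite{DKKS} replaces the system by
$$
x_{k+1}=\sum_{j=1}^n a_jf(x_{k-(j-1)T}),\qquad a_j\in\mathbb R,\quad \sum_{j=1}^na_j=1.
$$
A cycle with multiplier $\mu$ then has the characteristic polynomial
$$
\lambda^{(n-1)T+1}-\mu\,(a_1\lambda^{n-1}+\dots+a_n)^T .
$$
Let $\mu_o(a_1,\dots,a_n)$ be the supremum of those $K$ for which all its roots lie in the open unit disc whenever $-K<\mu\le0$.

\medskip
{\bf Problem.} For $T=1,2$, find $\mu_n(T)=\sup\mu_o(a_1,\dots,a_n)$, the supremum being taken over $a_1+\dots+a_n=1$.
\medskip

The roots equal $0$ when $\mu=0$ and depend continuously on $\mu$. Put $p(z)=\sum a_jz^{j-1}$. There is a root on the unit circle exactly when $\mu zp(z)^T=1$ for some $|z|=1$. Thus $-1/\mu_o$ is the leftmost negative value of $zp(z)^T$ on the circle. Substituting $z=e^{iTt}$ gives
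\begin{equation}\label{mu}
\mu_n(1)=-1/J_1,\qquad \mu_n(2)=1/J_2^{2},
\end{equation}
where
\begin{align*}
J_1&=\sup_{\sum a_j=1}\ \min_{0\le t\le\pi}\Big\{\sum_{j=1}^na_j\cos jt:\ \sum_{j=1}^na_j\sin jt=0\Big\},\\
J_2&=\inf_{\sum a_j=1}\ \max_{0\le t\le\frac\pi2}\Big\{\Big|\sum_{j=1}^na_j\sin(2j-1)t\Big|:\ \sum_{j=1}^na_j\cos(2j-1)t=0\Big\}.
\end{align*}

\section{Auxiliary results}

Let $\mathcal H_N$ be the space of real-valued trigonometric polynomials of the form $\sum_{|k|<N}b_ke^{2ikt}$. We write
$$
\langle g\rangle=\frac1\pi\int_0^\pi g(t)\,dt,\qquad \beta=\frac{\pi}{2(n+1)}.
$$
The first two lemmas are classical, and we prove them for completeness. The first restates Fej\'er's inequalities.

\begin{lemma}\label{fejer}
Let $h\in\mathcal H_n$ be non-negative. Then
\begin{enumerate}
\item[(i)] $\langle h\sin^2t\rangle\ge\langle h\rangle\sin^2\beta$, with equality if and only if $h$ vanishes at $(2k+1)\beta$ for $k=1,\dots,n-1$;
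\item[(ii)] $n\langle h\rangle\ge h(0)$, with equality if and only if $h$ vanishes at $k\pi/n$ for $k=1,\dots,n-1$.
\end{enumerate}
In either case equality determines $h$ up to a constant factor.
\end{lemma}

\begin{proof}
For $g\in\mathcal H_N$ and any real $x$, summing geometric progressions gives
$$
\langle g\rangle=\frac1N\sum_{k=0}^{N-1}g\Big(x+\frac{k\pi}N\Big).
$$
For (i) take $g=(\sin^2t-\sin^2\beta)h$, $N=n+1$ and $x=\beta$. The first factor of $g$ vanishes at the end nodes $\beta$, $\pi-\beta$ and is positive at the others. For (ii) take $g=h$, $N=n$ and $x=0$. In the case of equality the $n-1$ zeros of $h$ are at least double. They account for all roots of $e^{2i(n-1)t}h(t)$, a polynomial in $e^{2it}$ of degree at most $2n-2$.
\end{proof}

The second lemma is the integral formula for the conjugate function, at a point where the integrand has no singularity.

\begin{lemma}\label{divide}
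Let $G$ be an odd complex polynomial of degree at most $2n-1$, and write $G(e^{it})=u(t)+iv(t)$ with $u,v$ real. If $u(\tau)=0$, then
$$
h_\tau(t):=\frac{u(t)}{\sin(\tau-t)}
$$
belongs to $\mathcal H_n$, and $\langle h_\tau\rangle=v(\tau)$.
\end{lemma}

\begin{proof}
Put $x=\tau-t$ and write $G(e^{it})=\sum_{k=1}^n(p_k+iq_k)e^{-i(2k-1)x}$ with $p_k,q_k$ real. Then $\sum p_k=0$ and $\sum q_k=v(\tau)$, so
$$
h_\tau(t)=\sum_{k=1}^n\left(p_k\,\frac{\cos(2k-1)x-\cos x}{\sin x}+q_k\,\frac{\sin(2k-1)x}{\sin x}\right).
$$
The two fractions equal $-2\sum_{l=1}^{k-1}\sin2lx$ and $1+2\sum_{l=1}^{k-1}\cos2lx$.
\end{proof}

The third lemma takes the place of the existence and perturbation arguments of \cite{DKKS}.

\begin{lemma}\label{sign}
In the notation of Lemma \ref{divide}, suppose that $u\not\equiv0$ and that $u$ does not change sign at $0$. Then there are points $t_1<\dots<t_m$ of $(0,\pi)$ at which $u$ changes sign, and weights $w_j>0$, such that
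$$
h=\sum_{j=1}^mw_jh_{t_j}
$$
is not identically zero and never changes sign.
\end{lemma}

\begin{proof}
Since $u(t+\pi)=-u(t)$, the number of sign changes of $u$ in $(0,\pi)$ is odd. Call them $t_1<s_1<t_2<\dots<s_{m-1}<t_m$. We have
\begin{equation}\label{pf}
\frac{\prod_{k=1}^{m-1}\sin(s_k-t)}{\prod_{k=1}^{m}\sin(t_k-t)}=\sum_{j=1}^m\frac{w_j}{\sin(t_j-t)},
\qquad
w_j=\frac{\prod_{k}\sin(s_k-t_j)}{\prod_{k\ne j}\sin(t_k-t_j)}.
\end{equation}
Indeed, after clearing denominators and dividing by $\sin^{m-1}t$, both sides become polynomials in $\cot t$ of degree less than $m$ that agree at $t_1,\dots,t_m$. The numerator and the denominator of $w_j$ each have $j-1$ negative factors, so $w_j>0$. Finally, $h$ is the product of $u$ and the left side of \eqref{pf}, and these two functions change sign at the same points.
\end{proof}

The device in \eqref{pf} has a long history. Ratios with interlacing zeros and poles are the reactance functions of Foster \cite{Fo}, and multiplying by one to cancel the sign changes of a frequency response is the idea behind the multiplier form of the Nyquist criterion of Brockett and Willems \cite{BW}. What we add is to apply Fej\'er's inequalities to the product and evaluate the result term by term.

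\section{Solution of the extremal problems}

The two theorems below are Theorems 2 and 3 of \cite{DKKS}, each combined with its corollary on sign changes and uniqueness.

\subsection{The case $T=1$}

\begin{theorem}\label{one}
Let
$$
C(t)=\sum_{j=1}^na_j\cos jt,\qquad S(t)=\sum_{j=1}^na_j\sin jt,
$$
where the $a_j$ are real and $\sum a_j=1$. Let $\mathcal T$ be the set of points of $[0,\pi]$ at which $S$ changes sign; it contains $0$ and $\pi$. Then
\begin{equation}\label{bound1}
\min_{t\in\mathcal T}C(t)\le-\tan^2\frac{\pi}{2(n+1)},
\end{equation}
with equality if and only if the coefficients are
\begin{equation}\label{coef1}
a_j^0=2\Big(1-\frac j{n+1}\Big)\tan\frac{\pi}{2(n+1)}\,\sin\frac{\pi j}{n+1},\qquad j=1,\dots,n.
\end{equation}
Moreover, $J_1=-\tan^2\frac{\pi}{2(n+1)}$.
\end{theorem}

\begin{proof}
{\it Two mean values.} Let $F(z)=\sum a_jz^j$. For $\theta\in\mathcal T$ put $M=C(\theta)=F(e^{i\theta})$ and
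$$
G(z)=2z\,\frac{F(e^{i\theta}z^2)-M}{z^2-1}=2Mz+\cdots .
$$
This is an odd polynomial of degree at most $2n-1$, for which
$$
u(t)=\frac{S(\theta+2t)}{\sin t},\qquad v(t)=\frac{M-C(\theta+2t)}{\sin t}.
$$
If $\tau\in(0,\pi)$ is a zero of $u$ and $c=C(\theta+2\tau)$, then
\begin{equation}\label{means}
\langle h_\tau\rangle=\frac{M-c}{\sin\tau},\qquad \langle h_\tau\sin^2t\rangle=-c\sin\tau .
\end{equation}
The first formula is Lemma \ref{divide}. The second follows from it, because the first harmonic of $u$ is $2M\cos t$ and so
$$
\big\langle(\sin^2\tau-\sin^2t)h_\tau\big\rangle=\big\langle u(t)\sin(\tau+t)\big\rangle=M\sin\tau .
$$

{\it The bound and uniqueness.} Suppose that $C\ge-\tan^2\beta$ on $\mathcal T$. Let $\theta$ be the first point of $\mathcal T$ at which $C$ attains its maximum over $\mathcal T$. Then $M\ge C(0)=1$, and $\theta=0$ if $M=1$. Both $S(\theta+2t)$ and $\sin t$ change sign at $0$, so $u$ does not, and Lemma \ref{sign} provides $h=\sum w_jh_{t_j}$.

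Put $c_j=C(\theta+2t_j)$. Since $S$ changes sign at $\theta+2t_j$, parity and periodicity give $-\tan^2\beta\le c_j\le M$. By \eqref{means} we have $\langle h\rangle\ge0$, and hence $h\ge0$. Lemma \ref{fejer}(i) and \eqref{means} now give
\begin{equation}\label{key}
\sum_{j=1}^m\frac{w_j}{\sin t_j}\Big[c_j\sin^2t_j+(M-c_j)\sin^2\beta\Big]\le0 .
\end{equation}
The bracket is an affine function of $c_j$. Its values at $c_j=M$ and at $c_j=-\tan^2\beta$ are
$$
M\sin^2t_j>0\qquad\text{and}\qquad \tan^2\beta\cos^2t_j+(M-1)\sin^2\beta\ge0 .
$$
So every bracket is non-negative, and by \eqref{key} every bracket vanishes. This forces $c_j=-\tan^2\beta$, $t_j=\pi/2$ and $M=1$. Thus $m=1$, $\theta=0$ and $C(\pi)=-\tan^2\beta$, which proves \eqref{bound1}. Also $h_{\pi/2}(t)=2S(2t)/\sin2t$ gives equality in Lemma \ref{fejer}(i). This determines $S$ up to a factor, which is fixed by $\sum a_j=1$. Hence at most one coefficient vector gives equality in \eqref{bound1}.

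{\it Sharpness.} Let $C^0,S^0$ have the coefficients \eqref{coef1}. Pairing $j$ with $n+1-j$ gives $\sum a_j^0=\tan\beta\sum_{j=1}^n\sin2j\beta=1$. By \eqref{kernel},
\begin{align*}
S^0(t)&=\frac{\tan\beta}{2(n+1)}\Big(\Phi_n^{(2)}(t-2\beta)-\Phi_n^{(2)}(t+2\beta)\Big)\\
&=\frac{\tan\beta\,\cos^2\frac{n+1}2t}{2(n+1)}\left(\frac1{\sin^2(\frac t2-\beta)}-\frac1{\sin^2(\frac t2+\beta)}\right)\\
&=\frac{4\sin^2\beta}{n+1}\,\sin t\;\Phi_{n-1}^{(1)}(t).
\end{align*}
Hence $\mathcal T=\{0,\pi\}$. For $\theta=0$ the function $h_{\pi/2}$ is a positive multiple of $\Phi^{(1)}_{n-1}(2t)$, which has the zeros listed in Lemma \ref{fejer}(i). So \eqref{means} gives $-C^0(\pi)=(1-C^0(\pi))\sin^2\beta$, that is, $C^0(\pi)=-\tan^2\beta$.

Finally, \eqref{bound1} implies $J_1\le-\tan^2\beta$. For the reverse inequality we remove the double zeros of $S^0$ as in \cite{DKKS}, taking
\begin{equation}\label{eps}
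C^\varepsilon(t)=\frac{C^0(t)+\varepsilon\cos t}{1+\varepsilon},\qquad
S^\varepsilon(t)=\frac{S^0(t)+\varepsilon\sin t}{1+\varepsilon},\qquad\varepsilon>0 .
\end{equation}
Then $S^\varepsilon>0$ on $(0,\pi)$, $C^\varepsilon(0)=1$, and $C^\varepsilon(\pi)\to-\tan^2\beta$ as $\varepsilon\to0$.
\end{proof}

By \eqref{mu} we obtain the following.

\begin{corollary}
$\mu_n(1)=\cot^2\frac{\pi}{2(n+1)}$.
\end{corollary}

As observed in \cite{DKKS}, the polynomial $\sum a_j^0z^j$ is a multiple of one of Suffridge's univalent polynomials \cite{Su}, and for univalent $F$ the sharp bound on $F(-1)/F(1)$ appears in Dimitrov \cite{D}. That situation is the case $m=1$ of the proof. Closely related questions on the ranges of complex polynomials were studied by C\'ordova and Ruscheweyh \cite{CR} for slit domains, and by Solyanik \cite{So} in connection with stabilization. None of these results is used here.

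\subsection{The case $T=2$}

\begin{theorem}\label{two}
Let
$$
C(t)=\sum_{j=1}^na_j\cos(2j-1)t,\qquad S(t)=\sum_{j=1}^na_j\sin(2j-1)t,
$$
where the $a_j$ are real and $\sum a_j=1$. Let $\mathcal T$ be the set of points of $[0,\frac\pi2]$ at which $C$ changes sign; it contains $\frac\pi2$. Then
\begin{equation}\label{bound2}
\max_{t\in\mathcal T}|S(t)|\ge\frac1n,
\end{equation}
with equality if and only if the coefficients are
\begin{equation}\label{coef2}
a_j^0=\frac{2(n-j)+1}{n^2},\qquad j=1,\dots,n.
\end{equation}
Moreover, $J_2=1/n$.
\end{theorem}

\begin{proof}
{\it The bound and uniqueness.} Suppose that $|S|\le1/n$ on $\mathcal T$. Since $C(\pi-t)=-C(t)$ and $S(\pi-t)=S(t)$, the same bound holds at all sign changes of $C$ in $(0,\pi)$. Apply Lemma \ref{sign} to $G(z)=\sum a_jz^{2j-1}$, for which $u=C$, $v=S$ and $u(0)=1$. We have $h(0)=\sum w_j/\sin t_j>0$, and hence $h\ge0$. Lemmas \ref{fejer}(ii) and \ref{divide} give
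$$
\sum_{j=1}^mw_j\Big[\frac1{\sin t_j}-nS(t_j)\Big]=h(0)-n\langle h\rangle\le0 .
$$
Every bracket is non-negative, so every bracket vanishes. Thus $m=1$, $t_1=\pi/2$ and $S(\pi/2)=1/n$, which proves \eqref{bound2}. Also $h_{\pi/2}(t)=C(t)/\cos t$ gives equality in Lemma \ref{fejer}(ii). Together with $C(0)=1$ this determines $C$.

{\it Sharpness.} For the coefficients \eqref{coef2}, formula \eqref{kernel} gives
$$
C^0(t)=\frac1{n^2}\cos t\;\Phi^{(2)}_{n-1}(2t).
$$
Hence $C^0(0)=1$ and $\mathcal T=\{\frac\pi2\}$, and Lemma \ref{divide} gives $S^0(\frac\pi2)=\langle C^0(t)/\cos t\rangle=1/n$.

Finally, \eqref{bound2} implies $J_2\ge1/n$. For the pair defined by \eqref{eps} we have $C^\varepsilon>0$ on $[0,\frac\pi2)$ and $S^\varepsilon(\frac\pi2)\to1/n$, so $J_2=1/n$.
\end{proof}

By \eqref{mu} we obtain the following.

\begin{corollary}
$\mu_n(2)=n^2$.
\end{corollary}

\section{Conclusion}

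The values $\mu_n(1)$ and $\mu_n(2)$ and the extremal coefficients are those found in \cite{DKKS}; the contribution of this note is the proof. For any choice of coefficients, the expansion \eqref{pf} turns Fej\'er's inequality into a weighted inequality over the points where the image of the circle crosses an axis. The bound, the absence of interior sign changes in the extremal case, and uniqueness all follow from the signs of its terms. Like \cite{DKKS}, we do not determine $\mu_n(T)$ for $T\ge3$.

\end{document}
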